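# Dynamic Relative Compression in Optimal Time and Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A string $S$, subject to character edits, is stored as a concatenation of fragments of a static reference string of length $r$ over $\sigma$ letters. Let $n$ be the minimum number of fragments needed. Bille et al. obtained either linear space or optimal time, using up to $2n-1$ fragments. They asked whether both can be achieved together, and whether the factor 2 can be improved.

We answer both questions positively. We solve the substring concatenation problem in $O(r)$ space and $O(1)$ time, which gives optimal time in $O(n+r)$ words. We then reduce the space to $O(n+r/\log_\sigma r)$ words with no loss in time. Finally, we maintain $(1+\varepsilon)n$ fragments within the previous linear-space time bound, and show that maintaining exactly $n$ fragments is conditionally hard.

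## 1. Introduction

Let $R\in[0..\sigma)^r$, where $2\le\sigma\le r$. A *fragment* is a substring of $R$ specified by its endpoints. A *cover* of a string $S$ is a sequence of fragments whose concatenation is $S$. We write $\mathrm{opt}(S)$ for the minimum size of a cover.

*Dynamic relative compression* asks to maintain a cover of $S$ while supporting access to $S[i]$ and the replacement, insertion and deletion of single letters. All letters used are assumed to occur in $R$. Throughout, $n=\mathrm{opt}(S)$ for the current $S$. We use the word RAM with word size $w=\Omega(\log(r+|S|))$, and put
$$\Lambda=1+\frac{\log n}{\log w}=O\!\left(\frac{\log n}{\log\log n}\right).$$

A *substring concatenation query* takes fragments $x,y$ and returns an occurrence of $xy$ in $R$, or reports that there is none.

### Previous results

For substring concatenation, the known bounds are:

- $O(r\sqrt{\log r})$ space and $O(\log\log r)$ time, by Amir et al. [1];
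- $O(r\log r)$ space and $O(1)$ time, by Gawrychowski, Lewenstein and Nicholson [10];
- $O(r\log^\delta r)$ space and $O(1)$ time for any constant $\delta>0$, or $O(r)$ space and $O(\log\log r)$ time, by Bille et al. [4].

The last two give the main theorem of [4], shown in the first two rows of the table below. That paper poses two open problems: constant-time concatenation in linear space, and a ratio better than 2 within the same bounds.

Later, Belazzougui et al. [3] gave a linear-time construction of a constant-time weighted ancestor structure for suffix trees. Ganardi and Gawrychowski [9] noted that it is unclear how to extend this to concatenation. They instead answered an offline batch of $q$ concatenation queries in $O(q+r/w)$ time. Gawrychowski, Manea and Richardsen [11] recently obtained optimal bounds for the related but different prefix-substring queries. To my knowledge, the bounds of [4] remain the best for online concatenation and for dynamic relative compression.

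### New results

**Theorem 1.** Substring concatenation queries can be answered in $O(1)$ worst-case time using $O(r)$ words. For any constant $\delta>0$, such a structure can be built in $O(r\log^\delta r)$ expected time.

**Theorem 2.** Dynamic relative compression can be solved within each of the bounds (a), (b) and (c) below, where $0<\varepsilon\le1$ is arbitrary. The operations are deterministic and their times are worst-case. Preprocessing $R$ takes $O(r\log r)$ expected time.

| | Space in words | Time per operation | Cover size at most |
|---|---|---|---|
| [4] | $O(n+r)$ | $O(\Lambda+\log\log r)$ | $2n-1$ |
| [4] | $O(n+r\log^\delta r)$ | $O(\Lambda)$ | $2n-1$ |
| **(a)** | $O(n+r)$ | $O(\Lambda)$ | $2n-1$ |
| **(b)** | $O(n+r/\log_\sigma r)$ | $O(\Lambda)$ | $6n-3$ |
| **(c)** | $O(n+r)$ | $O(\Lambda+\varepsilon^{-1}\log\log r)$ | $(1+\varepsilon)n$ |

Part (a) subsumes both previous bounds. In part (b), the static structure takes $O(r\log\sigma)$ bits, proportional to the size of $R$ itself. For constant $\varepsilon$, part (c) improves the ratio in the first row from 2 to $1+\varepsilon$.

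The time in (a) and (b) is optimal in the sense observed in [4]: it matches the $\Omega(\log n/\log\log n)$ list representation bound [8], which holds for logarithmic word size regardless of space.

The space in (b) is optimal in the worst case when $w=\Theta(\log r)$. The instances $S=R$ require $r\log\sigma$ bits. Moreover, if $R$ contains a de Bruijn sequence of order $k=\Theta(\log_\sigma r)$, then all $\sigma^{kn}$ strings of length $kn$ have covers of size at most $n$. These require $\Omega(n\log r)$ bits.

The dependence on $\varepsilon$ in (c) is essentially optimal under the Online Matrix–Vector (OMv) conjecture [13].

**Theorem 3.** Assume the OMv conjecture, fix $\gamma\in(0,1)$, and allow polynomial preprocessing time. Over general alphabets, no data structure supporting replacements can maintain

- the value $\mathrm{opt}(S)$ with update time $n^{1-\gamma}(r+|S|)^{o(1)}$, or
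- for every given $\varepsilon$, a cover of size at most $(1+\varepsilon)n$, together with its size, with update time $(1/\varepsilon)^{1-\gamma}(r+|S|)^{o(1)}$.

## 2. Tools

Positions start at 0 and logarithms are binary. All static structures use words of $\Theta(\log r)$ bits. Besides suffix trees, bit-vector rank, y-fast tries and Karp–Rabin fingerprints, we use the following published results.

**(F1) Hashing [7, 12].** A static dictionary on $m$ keys of $O(\log r)$ bits takes $O(m)$ words. If the answer on non-keys may be arbitrary, a map from these keys to $v$-bit values takes $O(mv+\log r)$ bits, by minimal perfect hashing. Both have $O(1)$ worst-case query time and $O(m+\log r)$ expected construction time.

**(F2) Longest common extensions [15].** An $O(r\log\sigma)$-bit structure, built in $O(r)$ time, returns the length of the longest common prefix of two fragments in $O(1)$ time. Hence we can *verify* in $O(1)$ time whether a concatenation of $O(1)$ fragments occurs at a given position.

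**(F3) Loci [3, 10].** An $O(r)$-word structure, built in $O(r)$ time, returns the suffix tree locus of a fragment in $O(1)$ time. The locus is the highest node whose label has the fragment as a prefix. It gives the fragment's suffix array interval.

**(F4) Synchronizing sets [15].** For $1\le\tau\le r/2$, one can compute in $O(r)$ time a set $\mathrm{Sync}\subseteq[0..r-2\tau]$ of size $O(r/\tau)$ with two properties.

- *Consistency:* whether $i\in\mathrm{Sync}$ depends only on the string $R[i..i+2\tau)$.
- *Density:* for $0\le i\le r-3\tau+1$, the set $[i..i+\tau)\cap\mathrm{Sync}$ is empty if and only if $R[i..i+3\tau-1)$ has a period at most $\tau/3$.

**(F5) Dynamic partial sums [4, Theorem 2].** A list of $s$ items with nonnegative word-sized weights can be maintained in $O(s)$ words, with $O(1+\log s/\log w)$ worst-case time for each of these operations:

- compute a prefix sum, or find the item containing a given offset;
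- change a weight by $\pm1$, or insert or delete an item of weight 1;
- divide an item in two, or merge two adjacent items, preserving the total weight.

As in [4, Section 2], each item carries a pointer to associated data.

## 3. Substring concatenation

Let $T$ be $R$ followed by a unique sentinel letter, and let $t=r+1$. We store the suffix tree of $T$ with dictionaries for child lookup, its suffix array $\mathrm{SA}$, and the inverse array $\mathrm{ISA}$. Queries with an empty fragment are trivial.

### 3.1 Light strings

Let $\mathrm{cnt}(u)$ be the number of nonempty suffixes of $T$ that begin with $u$. For each substring $u$ of $R$, including the empty one, fix a *heavy letter* $h(u)$ that maximizes $\mathrm{cnt}(ua)$ over letters $a$. A substring $z=ua$ of $T$ is *light* if $a\ne h(u)$.

A light string corresponds to an edge leaving a branching node, so there are $O(t)$ light strings. If $ua$ is light, then $\mathrm{cnt}(ua)\le\mathrm{cnt}(u)/2$. Each suffix therefore has at most $\log t$ light prefixes, and
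$$\sum_{z\text{ light}}\mathrm{cnt}(z)\le t\log t.\tag{1}$$

We begin with the heavy-path step used in [4].

**Lemma 4.** Given nonempty fragments $x,y$, in $O(1)$ time we can either

1. find the longest prefix of $xy$ that occurs in $R$, with an occurrence; or
2. write $xy=zy'$, where $z$ is light, $|z|>|x|$ and $y'$ is a nonempty suffix of $y$, and identify the edge of $z$.

*Proof.* At each node, store the starting position of the suffix reached by following heavy letters. Let $p$ be the position stored at the locus of $x$. By (F2), find the longest prefix $u$ of $xy$ that occurs at $p$. If $u=xy$, we are done.

Otherwise, the next letter $a$ of $xy$ differs from $T[p+|u|]=h(u)$. So $z=ua$ occurs exactly when $u$ labels a node with an outgoing edge starting with $a$. We test this by (F3) and a child lookup. If $z$ does not occur, return $u$. If it occurs and equals $xy$, return $z$. Otherwise we have outcome 2. ∎

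For nonempty $z$, let $\mathrm{End}(z)=\{j:T[j-|z|..j)=z\}$. Outcome 2 leads to a range query on a set of size $|\mathrm{End}(z)|$. By (1), linear space allows only $O(1)$ bits per element of these sets. The key observation is that the sets belonging to *long* light strings have a small union. It is similar in spirit to the irreducible LCP bound [14], which was used in [3] to share bit vectors.

**Lemma 5.** For an integer $\theta\ge1$, let $A_\theta$ be the union of $\mathrm{End}(z)$ over all light $z$ with $|z|\ge\theta$. Then $|A_\theta|\le 2t\log t/\theta$.

*Proof.* By (1), there is a length $\ell\in[1..\theta]$ such that the light strings of length exactly $\ell$ have at most $t\log t/\theta$ occurrences in total. Call a position $j\in[\ell..t]$ *red* if $T[j-\ell..j)$ is light, and *blue* otherwise. It suffices to show that the number of blue positions in $A_\theta$ is at most the total number of red positions.

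For a substring $u$ of $R$ with $|u|\ge\ell-1$, let $g(u)$ be the heavy letter of its suffix of length $\ell-1$. The positions in $\mathrm{End}(ua)$ are all blue if $a=g(u)$, and all red otherwise. Put $F(u)=\bigcup_a\mathrm{End}(ua)$.

Let $U$ be the set of these strings $u$ with $h(u)\ne g(u)$. For $u\in U$, the set $F(u)$ has exactly $\mathrm{cnt}(u\,g(u))$ blue positions and at least $\mathrm{cnt}(u\,h(u))$ red ones. By the choice of $h(u)$, it has no more blue positions than red ones.

Let $U^*$ consist of the members of $U$ with no proper suffix in $U$. The sets $F(u)$ for $u\in U^*$ are pairwise disjoint, because $F(u)$ and $F(u')$ can meet only if one of $u,u'$ is a suffix of the other.

Now let $j\in A_\theta$ be blue, and let $ua$ be a light string of length at least $\theta$ ending at $j$. Then $g(u)=a\ne h(u)$, so $u\in U$. The shortest suffix $u^*$ of $u$ that lies in $U$ belongs to $U^*$, and $j\in F(u^*)$. So the disjoint sets $F(u^*)$ contain all blue positions of $A_\theta$. Summing over $U^*$ proves the claim. ∎

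### 3.2 Long queries

Fix $\theta=\lceil\log^3t\rceil$. For each light string $z$ without the sentinel, define
$$E(z)=\{\mathrm{ISA}[j]:j\in\mathrm{End}(z)\}.$$

**Lemma 6.** There is an $O(t)$-word structure, built in $O(t)$ expected time, that answers the following query in $O(1)$ time. Given the edge of such a string $z$ with $|z|\ge\theta$ and an interval $[p..q]$, return an element of $E(z)\cap[p..q]$ or report that there is none.

*Proof.* Consider only the sets with $|z|\ge\theta$. Any two are nested or disjoint, since of two strings ending at the same position one is a suffix of the other.

The *class* of a set $E$ is $\lfloor\log|E|\rfloor$. In each class, call the distinct inclusion-maximal sets *hosts*. Every set $E$ lies in a host $H$ of its class, and $|H|<2|E|$. Hosts of one class are disjoint. By Lemma 5, the total size of all hosts is at most
$$(1+\log t)\,|A_\theta|=O(t/\log t).$$

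*Structure.* Store each host $H$ as a sorted array. For each dyadic interval meeting $H$, store in a dictionary the indices of the first and last elements of $H$ in that interval, as in [16]. This takes $O(|H|\log t)$ words per host and $O(t)$ words in total.

For each set $E=E(z)$, store a pointer to its host $H$ and an $|H|$-bit vector marking the elements of $E$. With each word of the vector, store the positions of the nearest 1 before it and after it. The nearest 1 on either side of any index can then be found in $O(1)$ time. This takes $O(1+|E|/\log t)$ words per set, which sums to $O(t)$ by (1).

*Query.* First find any $k$ with $H[k]\in[p..q]$. If $p=q$, this is one lookup. Otherwise, take the smallest dyadic interval containing $p$ and $q$. It suffices to test the last element of $H$ in its left half and the first element in its right half. If there is no such $k$, report that the intersection is empty.

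The elements of $H\cap[p..q]$ occupy consecutive indices, including $k$. So if one of them is marked, then the nearest marked index $\le k$ or the nearest marked index $\ge k$ is among them. Test both.

*Construction.* Each $\mathrm{End}(z)$ corresponds to an interval in the suffix array of the reverse of $R$, which (F3) finds in $O(1)$ time. Radix sort these intervals by class, then left endpoint, then decreasing length. Each host is now followed by the sets of its class that it contains. These form a decreasing chain, because two disjoint sets of one class cannot fit in a host of that class.

Sorting the hosts and building their dictionaries takes $O(t)$ expected time. Obtain each bit vector by copying the previous one in its chain, word by word, and clearing the dropped elements. Each element of a host is dropped at most once, so this also takes $O(t)$ time. ∎

Suppose $|x|\ge\theta$, and apply Lemma 4. Outcome 1 answers the query. In outcome 2, let $[p..q]$ be the suffix array interval of $y'$. The string $zy'$ occurs at $j-|z|$ exactly when $\mathrm{ISA}[j]\in E(z)\cap[p..q]$. So Lemma 6 and one access to $\mathrm{SA}$ answer the query.

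If $|y|\ge\theta$, we use the same structure built for the reverse of $R$.

### 3.3 Short queries

It remains to handle $P=xy$ with $|P|\le L:=2\theta$. We use a variant of weak prefix search [2]. Assume $\delta\le1/2$, and set $b=\lceil\log^\delta t\rceil$ and $c=\lceil\log_bL\rceil=O(1)$.

An *aligned interval of level $i$* has the form $[s..s+b^i)$ with $b^i\mid s$. Every subinterval of $[1..L]$ is partitioned by its maximal aligned subintervals into $O(b)$ *pieces*, each of level at most $c$.

Let $\varphi$ be a Karp–Rabin fingerprint modulo a prime of size $\Theta(t^4)$. Store the fingerprints of all prefixes of $T$, and the powers of the base, in $O(t)$ words. The fingerprint of any prefix of $xy$ is then computable in $O(1)$ time.

Consider a suffix tree edge whose upper node has string depth $d<L$ and whose lower node has label $V$. Partition $[d+1..\min(|V|,L)]$ into pieces, and store the following.

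- In a map $D_1$, for each piece $[s..s+b^i)$, store the value $d+1$ under the key $(i,s,\varphi(V[0..s)))$.
- In a dictionary $D_2$, store an occurrence of $V$ under the key $(d+1,\varphi(V[0..d+1)))$.

Each fingerprinted string determines its edge. Thus keys coincide only through a fingerprint collision, which has probability $O((tb)^2L/t^4)=o(1)$. We resample $\varphi$ until the keys are distinct.

The map $D_1$ may answer arbitrarily on non-keys. By (F1), it takes $O(tb\log L)=o(t\log t)$ bits. The dictionary $D_2$ takes $O(t)$ words. The expected construction time is $O(tb)$.

To answer a query, do the following for each $i=0,\dots,c$.

1. Put $s=b^i\lfloor|P|/b^i\rfloor$ and $\ell=D_1(i,s,\varphi(P[0..s)))$.
2. If $1\le\ell\le|P|$, look up $(\ell,\varphi(P[0..\ell)))$ in $D_2$.
3. If this gives a position, verify by (F2) that $P$ occurs there.

Return a verified position if there is one, and otherwise report that $P$ does not occur.

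Verification rules out false positives. Conversely, suppose $P$ occurs. Consider the edge entering its locus, and let $i$ be the level of that edge's piece containing $|P|$. In iteration $i$, the number $s$ is the left endpoint of this piece. So $D_1$ returns $d+1$, and $D_2$ returns an occurrence of $V$, which begins with $P$. This proves Theorem 1. ∎

## 4. From concatenation to dynamic covers

We generalize the maximal covers of [1, 4] so that one argument gives both (a) and (b).

A *block system of width $\kappa$* is a set $\mathcal L$ of strings that contains all substrings of $R$ and is closed under taking substrings. Its members are represented by $O(1)$-word *handles*, which support the following in $O(1)$ time:

1. obtain a handle for a letter of $R$;
2. given a handle for $Z$, obtain a handle for any $Z[i..j)$;
3. given a handle for $Z$, obtain a cover of $Z$ of size at most $\kappa$;
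4. given handles for $X$ and $Y$, decide whether $XY\in\mathcal L$, and if so obtain a handle for it.

**Lemma 7.** Given $R$ and a block system of width $\kappa$, we can maintain a cover of size at most $\kappa(2n-1)$ in $O(n)$ additional words and $O(\Lambda)$ worst-case time per operation.

*Proof.* Maintain $S=Z_1\cdots Z_k$ with nonempty blocks $Z_i\in\mathcal L$. Store their handles in (F5), weighted by length. Call the boundary after $Z_i$ *good* if $Z_iZ_{i+1}\notin\mathcal L$. The invariant is that all boundaries are good.

None of the disjoint pairs $Z_1Z_2,Z_3Z_4,\dots$ occurs in $R$. So each has one of the $n-1$ boundaries of an optimal cover strictly inside it. Hence $\lfloor k/2\rfloor\le n-1$, that is, $k\le2n-1$.

An access finds the block by (F5) and reads the letter through the block's cover.

An edit replaces one block by at most three: a prefix of it, a single letter, and a suffix of it. This leaves at most four boundaries not known to be good. Test each of them once, merging the two adjacent blocks if their concatenation is in $\mathcal L$. Since $\mathcal L$ is closed under substrings, a good boundary stays good when an adjacent block grows. So the invariant is restored with $O(1)$ handle operations and $O(1)$ operations of (F5).

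The initial string can be loaded by appending its letters one at a time. ∎

Let $\mathcal L$ be the set of substrings of $R$, with fragments as handles, and store one occurrence of each letter. By Theorem 1, this is a block system of width 1 in $O(r)$ words. This proves Theorem 2(a).

## 5. Optimal space

We construct a block system of width 3 in $O(r/\log_\sigma r)$ words. By Lemma 7, this proves Theorem 2(b). The idea is to relax membership at both ends of a block, so that exact concatenation is needed only between synchronizing positions.

If $\log_\sigma r<36$, part (a) already suffices. Otherwise, let $\tau=\lfloor(\log_\sigma r)/12\rfloor$. Our budget is $O(r/\tau)$ words. We store $R$ in packed form, the structure (F2), and the set $\mathrm{Sync}$ of (F4). The last is stored both as a sorted array and as a bit vector with rank support.

### 5.1 The language and its handles

A *marker* is a string $R[s..s+2\tau)$ with $s\in\mathrm{Sync}$. An *anchor* of an arbitrary string $Z$ is a position at which a marker occurs in $Z$. By consistency, the anchors of $R$ are exactly the elements of $\mathrm{Sync}$.

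Call a string *short* if its length is at most $6\tau$. There are at most $2\sqrt r$ short strings, each of $O(\log r)$ bits. For each one, we tabulate its first and last anchor and an occurrence in $R$, whenever these exist. Building the table takes $O(r\tau)$ expected time.

If $Z$ has first anchor $f$ and last anchor $l$, its three *parts* are
$$\text{the head }Z[0..f+2\tau),\qquad\text{the core }Z[f..l+2\tau),\qquad\text{the tail }Z[l..|Z|).$$
If $Z$ has no anchor, its only part is $Z$ itself. Define
$$\mathcal L=\{Z:\text{every part of }Z\text{ occurs in }R\}.$$

A handle stores, for each part, its interval in $Z$ and an occurrence in $R$. Clearly $\mathcal L$ contains all substrings of $R$. Operation 1 is a table lookup. Operation 3, with $\kappa=3$, trims the overlaps between the parts.

Say that an anchor $a$ is *interior* to an interval $[i..j)$ if $i<a$ and $a+2\tau<j$.

**Lemma 8.** The set $\mathcal L$ is closed under substrings, and operation 2 takes $O(1)$ time.

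*Proof.* Let $Z'$ be a substring of $Z\in\mathcal L$, viewed as an interval of $Z$. We claim that every part of $Z'$ lies inside a part of $Z$. This is clear if $Z$ has no anchor.

Otherwise, let $[i..j)$ be a part of $Z'$. An anchor interior to it lies strictly between two anchors of $Z'$. Hence neither the first anchor $f$ nor the last anchor $l$ of $Z$ is interior to it. There are three cases.

- If $i<f$, then $j\le f+2\tau$, so the interval lies in the head of $Z$.
- If $j>l+2\tau$, then $i\ge l$, so it lies in the tail.
- Otherwise it lies in the core.

This proves the claim, and hence closure.

If the core of $Z$ occurs at $p$, the anchors of $Z$ are the elements of $\mathrm{Sync}\cap[p..p+l-f]$, shifted by $f-p$. Rank queries therefore give the first and last anchor of $Z'$, and thus its parts. Each part inherits an occurrence from a part of $Z$ containing it. ∎

Operation 4 needs two subroutines.

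### 5.2 Locating simple strings

Call a string $W$ *simple* if none of its anchors is interior to $[0..|W|)$. Heads, tails and strings without anchors are simple.

**Lemma 9.** With $O(r/\tau)$ words, the following takes $O(1)$ time. Given a short or simple string $W$ as a concatenation of $O(1)$ fragments, find an occurrence of $W$ in $R$ or report that there is none.

*Proof.* Short strings are handled by the table, so assume $|W|>6\tau$.

Call a string *periodic* if it has a period at most $\tau/3$. We use a standard consequence of the Fine–Wilf lemma: a periodic string has the same smallest period as each of its substrings of length at least $2\tau/3$. In particular, two periodic fragments that overlap in at least $2\tau/3$ positions have a periodic union.

A *run* is a maximal periodic fragment of $R$ of length at least $6\tau-1$. Distinct runs overlap in fewer than $2\tau/3$ positions, so there are $O(r/\tau)$ runs.

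Write $V^\circ$ for $V$ without its first and last letter. Let $\mathcal P$ be the set of substrings $V$ of $R$ such that $|V|>6\tau$ and $V^\circ$ is periodic. The *signature* of $V$ consists of its first $2\tau$ and last $2\tau$ letters. There are at most $\sqrt r$ signatures. We store two dictionaries.

- For each signature of a member of $\mathcal P$, the first holds an occurrence of a longest member with that signature.
- For each run that can be extended by one letter on both sides within $R$, the second holds the position of the extended fragment, keyed by its signature and length. One position per key is kept.

A query takes the fragment $V$ that the first dictionary gives for the signature of $W$. It verifies up to three candidates by (F2): the prefix of $V$ of length $|W|$, the suffix of $V$ of that length, and the position in the second dictionary for the signature and length of $W$. We show that if $W$ occurs in $R$, say at $p$, then one candidate succeeds.

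Since $W$ is simple, $\mathrm{Sync}$ avoids $[p+1..p+|W|-2\tau-1]$. By density, $R[i..i+3\tau-1)$ is periodic for every $i\in[p+1..p+|W|-3\tau]$. The union of these windows is the occurrence of $W^\circ$, which is therefore periodic. Thus $W\in\mathcal P$, so $V$ exists and $|V|\ge|W|$.

The strings $W^\circ$ and $V^\circ$ share their first $2\tau-1$ letters and their last $2\tau-1$ letters. So they have the same smallest period $\pi$, and $W^\circ$ is both a prefix and a suffix of $V^\circ$. The same argument shows that a member of $\mathcal P$ is determined by its signature and length. This settles the case $|V|=|W|$. If $|V|>|W|$, there are three possibilities.

- If $W$ without its first letter has period $\pi$, that string is a prefix of $V^\circ$. Then $W$ is a prefix of $V$.
- If $W$ without its last letter has period $\pi$, then symmetrically $W$ is a suffix of $V$.
- Otherwise, the occurrence of $W^\circ$ at $p+1$ is a run. The second dictionary then returns a member of $\mathcal P$ with the signature and length of $W$, which must equal $W$.

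For the construction, find the runs in $O(r)$ time by extending each periodic fragment $R[k\tau..(k+1)\tau)$ that is not contained in an earlier extension. A longest $V$ with a given signature has both endpoints within $\tau$ of the endpoints of the run containing $V^\circ$. Otherwise it could be lengthened by one period without changing its signature. It therefore suffices to inspect $O(\tau^2)$ candidates per run, in $O(r\tau)$ total time. ∎

### 5.3 Gluing at markers

Call a string *closed* if it begins and ends with a marker. If the last marker of a closed string $U$ equals the first marker of a closed string $V$, define $U\odot V=U\cdot V[2\tau..|V|)$.

**Lemma 10.** With $O(r/\tau)$ words, given occurrences of such strings $U$ and $V$ in $R$, we can find an occurrence of $U\odot V$, or report that there is none, in $O(1)$ time.

*Proof.* The *links* of a string $Z$ are the strings $Z[a..a'+2\tau)$ for consecutive anchors $a<a'$. Let $s_0<s_1<\cdots$ be the elements of $\mathrm{Sync}$. Following the reduction idea of [15], let $R'[i]$ be an integer name for the link $R[s_i..s_{i+1}+2\tau)$, with equal names exactly for equal links. The names are obtained by sorting the links using (F2). Build Theorem 1 for $R'$, which has length $O(r/\tau)$.

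Let $Z$ be a closed string with at least one link. Any occurrence of $Z$ in $R$ starts at some $s_i$. Moreover, $Z$ occurs at $s_i$ if and only if its sequence of links occurs at position $i$ of $R'$. The forward direction follows from consistency. The converse holds because $Z$ is the $\odot$-product of its links.

If $U$ or $V$ is a single marker, the query is trivial. Otherwise, rank queries turn their occurrences into fragments of $R'$. Every window of length $2\tau$ in $U\odot V$ lies inside $U$ or inside $V$. So the links of $U\odot V$ are those of $U$ followed by those of $V$, and one concatenation query on $R'$ gives the answer. ∎

### 5.4 Concatenating handles

Given handles for $X$ and $Y$, we have $Z=XY$ as a concatenation of at most six fragments. The anchors of $Z$ fall into three consecutive, possibly empty, groups: those whose marker lies in $X$, those whose marker crosses the boundary, and those whose marker lies in $Y$.

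The handles give the first and last anchor of the two outer groups. For the middle group, we look up the short string $Z[|X|-2\tau+1..|X|+2\tau-1)$, clipped to $Z$. Let $a_1<\dots<a_m$ be the distinct anchors obtained, so $m\le6$.

If $m=0$, then $Z$ has no anchor and Lemma 9 answers the query. Otherwise, $a_1$ and $a_m$ are the first and last anchors of $Z$, and Lemma 9 handles the head and the tail.

If $m=1$, the core is a marker and is found in the table. If $m>1$, the core is the $\odot$-product of the strings $Z[a_i..a_{i+1}+2\tau)$. Each of these strings is one of the following:

- the core of $X$ or of $Y$, for which we already have an occurrence;
- a short string, when both anchors are in the middle group;
- a single link, and hence simple, when the two anchors are in different groups.

Locate these strings by Lemma 9 where needed, and glue them by Lemma 10. If any step fails, then a substring of a part of $Z$ does not occur in $R$, so $Z\notin\mathcal L$. Otherwise we have a handle for $Z$.

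This implements operation 4 in $O(1)$ time. All structures take $O(r/\tau)$ words and are built in $O(r\log r)$ expected time. This proves Theorem 2(b). ∎

## 6. Covers of size $(1+\varepsilon)n$

We use three elementary facts.

- Taking a substring cannot increase $\mathrm{opt}$.
- Consecutive fragments of an optimal cover form an optimal cover of their concatenation.
- The *greedy* cover, which repeatedly takes the longest prefix occurring in $R$, is optimal. By induction, its $i$-th fragment ends no earlier than the $i$-th fragment of any other cover.

We also need the following form of the unrooted LCP query of [5]. We include a short proof, using sampling as in [6].

**Lemma 11.** With $O(r)$ words, given fragments $x,y$, we can find the longest prefix of $xy$ that occurs in $R$, with an occurrence, in $O(\log\log r)$ time.

*Proof.* By Lemma 4, we may assume $xy=zy'$ with $z$ light. As $i$ ranges over the suffix array interval of $z$, the values $\mathrm{ISA}[\mathrm{SA}[i]+|z|]$ list $E(z)$ in increasing order. Store every $\lceil\log t\rceil$-th value, with its index, in a static y-fast trie. By (1), all these tries take $O(t)$ words.

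Let $y'$ start at position $p$. A trie query, followed by binary search among $O(\log t)$ values, finds the nearest elements of $E(z)$ that are at most and at least $\mathrm{ISA}[p]$. One of the two corresponding suffixes has the longest common prefix with $y'$ among all suffixes starting in $\mathrm{End}(z)$. Compare both by (F2). ∎

Any cover of size $m$ can now be turned into the greedy cover in $O(m\log\log r)$ time. Let $x$ be its first fragment. For each subsequent fragment $y$, apply Lemma 11. If $xy$ occurs, replace $x$ by $xy$. Otherwise, output the longest occurring prefix of $xy$ and let $x$ be the rest of $y$. At the end, output $x$.

*Proof of Theorem 2(c).* Let $k=\lceil1/\varepsilon\rceil+1$. Partition $S$ into *chunks*, stored in (F5) and weighted by length. Each chunk stores an optimal cover of itself as a linked list. We maintain that every list has fewer than $2k$ fragments, and at least $k$ unless there is only one chunk.

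*Size.* Suppose there are $c$ chunks with $C$ fragments in total. Cutting an optimal cover of $S$ at the chunk boundaries gives a cover of each chunk, so $C\le n+c-1$. If $c=1$, then $C=n$. Otherwise $ck\le n+c-1$, so $c\le n/(k-1)\le\varepsilon n$. In both cases $C\le(1+\varepsilon)n$, and the space is $O(n+r)$.

*Operations.* An access finds the chunk and scans its list, in $O(\Lambda+k)$ time.

For an edit, join the list of the affected chunk with that of a neighbouring chunk, if there is one. Apply the edit, which gives at most $4k$ fragments, and convert them to the greedy cover. If a neighbour was used, the result has at least $k$ fragments, because the unchanged neighbour is a substring of the new string. If the result has at least $2k$ fragments, cut it into at most four groups with sizes in $[k..2k)$. Each group is an optimal cover of its own string, so the invariant holds.

An edit uses $O(1)$ operations of (F5) and $O(k\log\log r)$ further time. ∎

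## 7. Hardness of exact maintenance

In the OMv problem, we receive a Boolean $K\times K$ matrix and then $K$ vectors. Each Boolean matrix–vector product must be output before the next vector arrives. The conjecture [13] states that no algorithm does this in total time $O(K^{3-\eta})$ for a constant $\eta>0$.

*Proof of Theorem 3.* Let $M$ be a Boolean $m\times m$ matrix, indexed from 1. Let $Y$ be a string of $2m+1$ distinct letters. For $s\in[1..2m]$, write $Y=P_sQ_s$ with $|P_s|=s$. For $i\in[1..m]$ and $b\in\{0,1\}$, define a nondecreasing map on $[1..2m]$ by
$$f_{i,b}(s)=\begin{cases}s+1&\text{if }s=2j-1\text{ and }b=M[j,i]=1,\\ s&\text{otherwise.}\end{cases}$$

Take new letters $\alpha_j$, $\omega_j$ and $c_{i,b}$, and a separator letter. Let $R$ consist of the following strings, for all $i,j,b,s$, each followed by the separator:
$$\alpha_jP_{2j-1},\qquad Q_s\,c_{i,b}\,P_{f_{i,b}(s)},\qquad Q_{2j}\,\omega_j.$$
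Then $r=O(m^3)$. For a vector $v$ and a row $j$, let
$$S=\alpha_j\,Y\,c_{1,v_1}\,Y\,c_{2,v_2}\cdots Y\,c_{m,v_m}\,Y\,\omega_j.$$

Consider the greedy cover of $S$. Its first fragment is $\alpha_jP_{2j-1}$. Suppose a fragment ends $s$ letters into a copy of $Y$ that is followed by $c_{i,b}$. In $R$, the string $Q_sc_{i,b}$ occurs exactly within the strings $Q_{s'}c_{i,b}P_{f_{i,b}(s')}$ with $s'\le s$. By monotonicity, the next fragment ends $f_{i,b}(s)$ letters into the next copy of $Y$.

After $m+1$ fragments, the offset in the last copy of $Y$ is therefore $2j$ if $(Mv)_j=1$, and $2j-1$ otherwise. The remainder needs one fragment in the first case and two in the second. Hence
$$\mathrm{opt}(S)=m+3-(Mv)_j.$$
For $\varepsilon=1/(m+3)$ we have $(1+\varepsilon)(m+2)<m+3$. So the size of a $(1+\varepsilon)$-approximate cover also determines $(Mv)_j$.

Writing $v$ into $S$ takes $m$ replacements, and selecting a row takes two. Throughout, $n=O(m)$ and $|S|=O(m^2)$. Either data structure in the theorem would thus compute $Mv$ in time $m^{2-\gamma+o(1)}$, after $O(m^d)$ preprocessing for some constant $d\ge2$.

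Cut a $K\times K$ matrix into $m\times m$ tiles, with $m=\lceil K^{1/d}\rceil$, and build one structure per tile. Preprocessing takes $O((K/m)^2m^d)=O(K^{3-2/d})$ time. The $K$ products take
$$K\cdot(K/m)^2\cdot m^{2-\gamma+o(1)}=K^{3-\gamma/d+o(1)}$$
time in total. This contradicts the conjecture. ∎

## 8. Concluding remarks

The structure of [4, Theorem 5] for collections of strings under split and concatenate uses substring concatenation as a black box. With Theorem 1, it achieves $O(n+r)$ space and $O(\log n)$ time simultaneously.

Parts (a)–(c) of Theorem 2 are separate structures, and their space bounds apply after preprocessing. Two questions remain open: whether ratio $1+\varepsilon$ is possible within the time and space of (b), and whether the structure of Theorem 1 can be built in $O(r)$ time.
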